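# Non-Perturbative Analysis of the Response of the Lieb-Liniger Model to an External Potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** The repulsive Lieb-Liniger model on a ring is studied under an external potential of arbitrary strength. We prove that the excess energy of any state is bounded below by a weighted square norm of its density modulation. The weight vanishes only at the nonzero multiples of $2k_F$, and the constant is independent of the particle number, the length and the coupling. Away from these wave numbers, the first-order energy is therefore correct up to a quadratic error, and the induced modulation is at most linear in the potential, uniformly in the system size. For long wavelengths we determine the compliance of the gas up to absolute constants at every amplitude. The proof treats the transfer matrix as a Markov kernel with positive correlations.

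**Keywords:** Lieb-Liniger model, external potential, compliance factor, Lieb-Thirring inequality at positive density

## 1. Introduction

The Lieb-Liniger (LL) model [1] describes $N\ge2$ bosons with contact repulsion $c>0$ on a ring of length $L$. Its Hamiltonian and momentum are

$$H=-\sum_j\partial_j^2+2c\sum_{i<j}\delta(x_i-x_j),\qquad P=-i\sum_j\partial_j. \tag{1}$$

In the chamber $x_1\le\dots\le x_N\le x_1+L$, the eigenfunctions are Bethe waves $\sum_\sigma A_\sigma\exp(i\sum_jk_{\sigma(j)}x_j)$. They are invariant under $x\mapsto(x_2,\dots,x_N,x_1+L)$ and are annihilated by $\partial_{j+1}-\partial_j-c$ on $x_j=x_{j+1}$. The eigenvalues are $E=\sum k_j^2$ and $P=\sum k_j$, where

$$Lk_j+\sum_l\theta(k_{jl})=2\pi I_j,\qquad \theta(k)=2\arctan(k/c),\qquad k_{jl}=k_j-k_l. \tag{2}$$

For each choice $I_1<\dots<I_N$ in $\mathbb Z+(N+1)/2$ there is a unique real solution, increasing in $j$ and smooth in $c$ and $L$ [2]. The resulting waves form an orthogonal basis [3]. The ground state $\Psi_0$ is strictly positive and has $I_j=j-(N+1)/2$. We denote its rapidities by $\lambda_j$ and its energy by $E_0$.

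We add a bounded real potential $\sum_jV(x_j)$ and call the new ground state energy $E(V)$. Fujishima and Yajima [4] treated this problem to first order. They evaluated a response coefficient, the compliance factor, for $5\le N\le11$ and the two lowest modes, and concluded that repulsion makes the gas insensitive to the potential. Linear response has also been studied through form factors [5], the $1/c$ expansion [6] and general sum rules [7]. These results concern zero amplitude. Since the gap closes as $L$ grows, they do not control a fixed potential in a large system.

The closest non-perturbative result is the positive density Lieb-Thirring inequality of Frank, Lewin, Lieb and Seiringer [8]. It concerns free fermions, and hence the case $c=\infty$. The Lieb-Thirring inequalities known for finite $c$ [9] bound the total energy rather than its excess over $E_0$. In this paper we bound the excess energy at every coupling. To our knowledge, this is the first such bound for the interacting gas.

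## 2. The Stability Inequality and Its Consequences

We address two questions.

1) Does the response remain at most linear in a fixed potential when $N\to\infty$?

2) How does its size depend on the interaction?

Put

$$\varrho=N/L,\qquad a=1/\varrho,\qquad v=\min(\sqrt{c\varrho},\varrho),\qquad w(t)=\frac{\sin^2\pi t}{t^2(1+t^2)}.$$

The scale $v$ has the order of the sound velocity. We write $q_n=2\pi n/L$ and $\hat f_n=L^{-1}\int fe^{-iq_nx}dx$, so that $n=N$ corresponds to $2k_F$. The density of a state $\Phi$ is $\rho_\Phi(x)$.

**Theorem 1.** *There is an absolute constant $\kappa_0>0$ such that, for all $N\ge2$, $L>0$, $0<c\le\infty$ and all normalized $\Phi$,*

$$\langle\Phi,H\Phi\rangle-E_0\ \ge\ \kappa_0\,\frac{v^2L}{\varrho}\sum_{n\ne0}w(n/N)\,|\hat\rho_{\Phi,n}|^2. \tag{3}$$

**Corollary.** *Let $\|V\|_w^2=\sum_{n\ne0}|\hat V_n|^2/w(n/N)$ be finite, and let $\rho_V$ be the ground state density in the potential $V$. Then*

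$$0\le E_0+N\hat V_0-E(V)\le\frac{N\|V\|_w^2}{4\kappa_0v^2}, \tag{4}$$

$$\sum_{n\ne0}w(n/N)\,|\hat\rho_{V,n}|^2\le\frac{\varrho^2\|V\|_w^2}{\kappa_0^2v^4}. \tag{5}$$

The trial state $\Psi_0$ gives the left inequality of (4), and completing the square in (3) gives the right one. The left inequality also shows that the perturbed ground state has $\langle H\rangle-E_0\le-\int(V-\hat V_0)\rho_V$. Then (3) and the Schwarz inequality give (5).

No smallness of $V$ is assumed. If $V$ contains only wave numbers $|q|\le(1-\delta)2k_F$, the error in (4) is at most $C_\delta\,\varrho v^{-2}\int V^2$. This covers localized scatterers as well as lattices.

We shall prove Theorem 1 in a position space form. It suffices to treat $c<\infty$, since $E_0(c)\to E_0(\infty)$ and the two energy forms agree on impenetrable states. Until §7 we use units with $v=1$. Then $\varrho\ge1$ and $c\ge1/\varrho$, with $c=1/\varrho$ whenever $\varrho>1$. The letters $C$ and $\kappa$ denote positive absolute constants.

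Let $\mathcal N(J)$ count the particles in an interval $J$. For real, piecewise continuous $W$, define

$$K=\frac{H-E_0}{\varrho},\qquad \nu(x)=\mathcal N([x,x+a])-1,\qquad D(W)=\int W(x)\nu(x)\,dx.$$

Put $W_*(x)=\sup_{|y-x|\le a}|W(y)|$ and $\|W\|_*=\|W_*\|_2$. We shall show that

$$|\langle D(W)\rangle|\le C\|W\|_*\langle K\rangle^{1/2}. \tag{6}$$

Sobolev's inequality gives $\|W\|_*^2\le C(\|W\|_2^2+a^2\|W'\|_2^2)$. Choosing $\hat W_n$ to be the $n$-th Fourier coefficient of $\langle\nu\rangle$ divided by $1+a^2q_n^2$ turns (6) into (3).

## 3. Estimates of the Rapidities

Let $e(r)$ be the thermodynamic ground state energy per unit length at density $r$ [1].

**Lemma 1.**

(a) $N/4\le E_0\le4N$ *and* $\lambda_N\ge1/2$.

(b) *Every Bethe state satisfies $P^2/N\le E-E_0$ and, for every complex $C^2$ function $g$,*
$$\Big|\sum_j\big[g(k_j)-g(\lambda_j)-\tfrac PNg'(\lambda_j)\big]\Big|\le\tfrac12\|g''\|_\infty(E-E_0).$$

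(c) $|1-e^{iPa}|\le2K$.

(d) $E_0\le Le(\varrho)$. *There are $0\le\mu\le C$ and $0\le p\le C\varrho$ such that $\omega(r)=e(r)-\mu r+p$ vanishes at $r=\varrho$ and obeys $\omega(r)\ge\kappa\varrho\min(t^2,|t|)$, where $t=r/\varrho-1$.*

*Proof.* Subtracting consecutive equations (2) gives $F_j(d)=2\pi(I_{j+1}-I_j)$ for the gaps $d_j=k_{j+1}-k_j$. Here

$$F_j(d)=Ld_j+\sum_l\int_0^{d_j}\theta'(s_{jl}+t)\,dt,$$

and $s_{jl}$ is the distance from $k_l$ to $[k_j,k_{j+1}]$. Each $F_j$ is nonincreasing in the other gaps. The sum $\sum_jF_j=Lk_{N1}+\sum_l[\theta(k_{Nl})+\theta(k_{l1})]$ is strictly increasing in every gap.

If $F(d')\le F(d)$ componentwise, then $\tilde d=\max(d,d')$ satisfies $F(\tilde d)\le F(d)$, which forces $\tilde d=d$. Thus the ground state has the smallest gaps among all Bethe states, and its gaps do not increase with $L$.

(a) The ground state equations read

$$L\lambda_j=\sum_{l\ne j}\beta(\lambda_{jl}),\qquad\beta(k)=2\arctan(c/k). \tag{7}$$

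For $k>0$, the function $\beta$ is convex, $\beta'=-\theta'$ and $k\theta'(k)\le\beta(k)$. Sum (7) over $j>m$, and let $s$ be the mean of $\lambda_{jl}$ over $j>m\ge l$. Jensen's inequality gives $s\ge\varrho\beta(s)\ge\varrho\min(1,c/s)$, so $s\ge1$. Equivalently,

$$\sum_{j>m}\lambda_j\ge m(N-m)/N. \tag{8}$$

This gives $\lambda_N\ge1/2$. Equality in (8) holds for the sequence $(2j-N-1)/N$, so summation by parts and the Schwarz inequality give $E_0\ge(N^2-1)/3N\ge N/4$. The constant trial state and the impenetrable ground state give the upper bound.

(b) By the gap comparison, $\delta_j=k_j-\lambda_j-P/N$ is nondecreasing, and its sum is zero. Both terms in

$$E-E_0=2\sum_j\lambda_j\delta_j+\sum_j(k_j-\lambda_j)^2 \tag{9}$$

are therefore nonnegative, and the second is at least $P^2/N$. Moreover,

$$\Big|\sum_jg'(\lambda_j)\delta_j\Big|=\frac1N\Big|\sum_{j>l}[g'(\lambda_j)-g'(\lambda_l)]\delta_{jl}\Big|\le\|g''\|_\infty\sum_j\lambda_j\delta_j.$$

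Taylor's formula completes the proof.

(c) The integers $n_j=I_j-j+(N+1)/2$ are nondecreasing, and $Pa=2\pi\bar n$ with $\bar n$ their mean. Subtract the equations (2) of the two states, multiply by $\lambda_j$ and sum. Concavity of $\theta$ on the positive axis, followed by (7) and (9), gives

$$2\pi\sum_j\lambda_jn_j\le L\sum_j\lambda_j\delta_j+\sum_{j>l}\lambda_{jl}\theta'(\lambda_{jl})\delta_{jl}\le2L\sum_j\lambda_j\delta_j\le L(E-E_0).$$

By (8),
$$\sum_j\lambda_jn_j\ge\sum_m(n_{m+1}-n_m)\frac{m(N-m)}N\ge\frac N2\,\mathrm{dist}(\bar n,\mathbb Z).$$
Hence $K\ge\pi\,\mathrm{dist}(\bar n,\mathbb Z)$, which implies (c).

(d) Let $\mathcal G=L+\mathcal A$ be the Gaudin matrix, with $(\mathcal Au)_j=\sum_l\theta'(\lambda_{jl})(u_j-u_l)$. Dots denote derivatives in $L$ at fixed $N$ and $c$. We have $\mathcal G\dot\lambda=-\lambda$, and $\dot{\mathcal A}\ge0$ because the gaps do not increase. A second differentiation gives

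$$\ddot E_0=6|\dot\lambda|^2+2\dot\lambda\cdot\dot{\mathcal A}\dot\lambda\ge\frac{3\dot E_0^2}{2E_0}\ge\frac{3E_0}{2L^2}.$$

The last step uses the virial identity, by which $-L\dot E_0$ is $E_0$ plus the kinetic energy. In the limit, $r^2e''(r)\ge\frac32e(r)$ as distributions. By (a), $e(r)$ is comparable to $r\min(cr,r^2)$. A supporting line at $\varrho$ then gives $\mu$, $p$ and the bound on $\omega$.

Finally, take the ground state of $bN$ particles on a ring of length $bL$. Let $\lambda_j+\delta_j$ now denote the mean of its $j$-th block of $b$ rapidities. Sum its equations (7) over the blocks $j>m$ and use convexity of $\beta$:

$$L\sum_{j>m}(\lambda_j+\delta_j)\ge\sum_{j>m\ge l}[\beta(\lambda_{jl})-\theta'(\lambda_{jl})\delta_{jl}].$$

Thus $\sum_{j>m}(\mathcal G\delta)_j\ge0$, and the full sum vanishes. Since $-\dot\lambda_j$ is nondecreasing in $j$, we get $\lambda\cdot\delta=-\dot\lambda\cdot\mathcal G\delta\ge0$. The energy of the large ring is therefore at least $b|\lambda+\delta|^2\ge bE_0$. Let $b\to\infty$. ∎

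## 4. Energy in Finite Intervals

For an interval $I$, let $H_I$ be the energy form of (1) on the Fock space over $I$, with no boundary condition. Define

$$\mathcal K_I=\varrho^{-1}\big(H_I-\mu\mathcal N(I)+p|I|\big)+C_0,$$

with an absolute constant $C_0$ fixed below. Cutting $I$ into $m$ intervals gives $\sum_i\mathcal K_{I_i}\le\mathcal K_I+C_0m$. For states on the ring, Lemma 1(d) gives

$$\mathcal K_{[0,L]}\le K+C_0. \tag{10}$$

We use Robinson's reflection method [10,11]. Let $I=[0,\ell]$ with $\ell\ge2$. Choose a cutoff $\phi$ on $[-1,\ell+1]$ that equals one on $[1,\ell-1]$, has $|\phi'|\le C$, and satisfies $\phi(x)^2+\phi(x')^2=1$ for mirror images $x,x'$ in an endpoint of $I$. Extend a state $\Phi$ evenly in each variable and multiply it by $\prod_j\phi(x_j)$.

The result $\tilde\Phi$ is a Dirichlet state on length $\ell'=\ell+2$. It has the same norm and the same distribution of particles in $[1,\ell-1]$, and its maximal density is no larger. The kinetic cross terms cancel between mirror images and the interaction does not increase. Hence

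$$\langle H\rangle_{\tilde\Phi}\le\langle H_I\rangle_\Phi+C\max\rho_\Phi. \tag{11}$$

Placing copies of a Dirichlet state with $N'$ particles side by side shows that

$$\langle H\rangle_{\tilde\Phi}-\mu N'+p\ell'\ge\ell'\omega(N'/\ell')\ge0. \tag{12}$$

**Lemma 2.**

(a) *If $|J|\le1$, then $H_J\ge\kappa\,\mathcal N(J)(\mathcal N(J)-1)/(\varrho|J|)$.*

(b) *For a suitable $C_0$, we have $\mathcal K_I\ge1$ for all $I$, and $\max\rho_\Phi\le\varrho\langle\mathcal K_I\rangle_\Phi$ if $|I|\ge1$.*

(c) *Let $|I|\ge1$, and let $Z$ be a union of $m$ intervals of length at most $4$. Suppose the windows $[x,x+a]$, $x\in Z$, lie in $I$ or in the ring obtained by closing $I$. Then $\int_Z\nu(x)^2dx\le C(\mathcal K_I+m)$.*

*Proof.* (a) This is a local exclusion estimate of the type used in [9]. On an interval of length $b$,

$$\iint|\Phi(x,y)|^2\le2b\int|\Phi(x,x)|^2+2b^2\iint|\partial_y\Phi|^2.$$

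Share the kinetic energy among the pairs and use $c\ge1/\varrho$. The energy of $n$ particles is then at least $\frac n2\min(b^{-2},(n-1)/(\varrho b))$, which proves (a) for $n<64$.

For $n\ge64$, divide $J$ into $m=\lceil\sqrt{n|J|/\varrho}\,\rceil$ equal cells. At least half of the particles lie in cells containing at least $n/(2m)\ge2$ particles. The same bound in these cells gives $n^2/(16\varrho|J|)$.

(b) Put $B=\max\rho_\Phi$. Every subinterval $I'$ satisfies

$$\langle H_{I'}-\mu\mathcal N(I')+p|I'|\rangle\ge-C_1(\varrho+B).$$

This follows from (11) and (12) if $|I'|\ge2$, and is immediate otherwise. Choose a unit interval $J\subset I$ containing a maximum of the density. Sobolev's inequality gives $B\le\alpha\langle H_J\rangle+C_\alpha\langle\mathcal N(J)\rangle$ for any $\alpha>0$. With (a), this yields

$$\langle H_J-\mu\mathcal N(J)\rangle\ge(2C_1+1)B-C\varrho.$$

Adding the estimates for $J$ and the at most two remaining intervals proves (b) for $|I|\ge1$. For $|I|<1$, part (a) gives $\mathcal K_I\ge1$ directly.

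(c) Partition $I$ into cells with lengths in $[1/2,1]$. At most $Cm$ cells $J$ meet the windows. Subdivide these into pieces with lengths in $[a/2,a]$ and occupation numbers $n_i$. A window meets at most three pieces, so (a) gives

$$\int_Z\mathcal N([x,x+a])^2dx\le Ca\sum_in_i^2\le Ca\sum_J\big(H_J+\mathcal N(J)\big)\le C\sum_J\mathcal K_J.$$

The complement of these cells consists of at most $Cm$ intervals, each with $\mathcal K\ge0$. Hence $\sum_J\mathcal K_J\le\mathcal K_I+Cm$. ∎

## 5. The Transfer Matrix as a Markov Kernel

We first establish a sign property of the ground state.

**Lemma 3.** *The function $\varphi=\log\Psi_0$ satisfies $\partial_i\partial_j\varphi>0$ for $i\ne j$ in the closed chamber.*

*Proof.* Fix $N$ and $L$. For small $c$, perturbation theory gives $\Psi_0=1+c\psi_1+O(c^2)$ in $L^2$, up to normalization, where

$$\psi_1=\sum_{i<j}\big(|x_{ij}|/2-x_{ij}^2/(2L)\big)+\text{const}.$$

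In the chamber, the remainder is annihilated by $\partial_j^3\prod_l(\partial_j-i\lambda_l)$ for every $j$. The solution spaces of these equations have fixed finite dimension and depend continuously on $\lambda$. The remainder is therefore also $O(c^2)$ in $C^2$, and $\partial_i\partial_j\varphi=c/L+O(c^2)>0$.

These derivatives are continuous in $c$. It remains to show that if they are all nonnegative, they are all positive.

Extend $\varphi$ symmetrically to the torus, and set $u=\varphi_{12}$, with derivatives taken inside each chamber. Differentiate $\Delta\varphi+|\nabla\varphi|^2=-E_0$ twice. With $\mathcal L=\Psi_0^{-2}\nabla\cdot\Psi_0^2\nabla$, we obtain inside the chambers

$$-\mathcal Lu-2(\varphi_{11}+\varphi_{22})u=2\sum_{l\ge3}\varphi_{1l}\varphi_{l2}\ge0.$$

On a wall $x_i=x_j$, approached from $x_j>x_i$, put $\partial_\perp=\partial_j-\partial_i$. Since $\partial_\perp\varphi=c$ there, its tangential derivatives vanish. There are three cases.

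- If $i,j\ge3$, then $u$ is even across the wall and $\partial_\perp u=0$.
- If $i=1$ and $j\ge3$, the jump of $u$ is $\partial_2\partial_\perp\varphi=0$. The sum of its two inward derivatives is $\partial_2(\partial_1+\partial_j)\partial_\perp\varphi=0$. The case $i=2$ is the same.
- If $\{i,j\}=\{1,2\}$, then $u$ is even. Applying $\partial_\perp$ to the equation for $\varphi$ gives $\partial_\perp^3\varphi=-2c\,\partial_\perp^2\varphi$. Thus $\partial_\perp u=\frac c2(\varphi_{11}+\varphi_{22}-2\varphi_{12})\le0$, because translation invariance gives $\varphi_{jj}=-\sum_{l\ne j}\varphi_{jl}\le0$.

Hence $u$ is a nonnegative Lipschitz function with $(-\mathcal L+b)u\ge0$ weakly on the torus, for some constant $b$. By the weak Harnack inequality [12], either $u>0$ everywhere or $u\equiv0$. In the second case $\varphi$ is affine in the chamber. Summing the $N$ boundary conditions would then give $Nc=0$, which is false. ∎

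Next we write the transfer matrix of the algebraic Bethe ansatz [13] in coordinates. With $x_{N+1}=x_1+L$, $y_{N+1}=y_1+L$ and $\Lambda=\sum_j(y_j-x_j)$, put

$$(\mathsf t(z)\Psi)(x)=\int e^{-z\Lambda}\,\Psi(y)\prod_j1_{\{y_j<y_{j+1}\}}\prod_j\big(\delta_{x_j}+c\,1_{(x_j,x_{j+1})}dy_j+\delta_{x_{j+1}}\big). \tag{13}$$

Each term relabels some variables and integrates the others against a bounded kernel. Thus $\mathsf t(z)$ is bounded on $L^2$ and entire in $z$. Its eigenvalue on a Bethe wave is

$$Y(z)=\prod_j\Big(1+\frac c{z-ik_j}\Big)+e^{-zL}\prod_j\Big(1-\frac c{z-ik_j}\Big). \tag{14}$$

To check this, put $z_j=z-ik_{\sigma(j)}$. The $j$-th integral gives a left term $(1+c/z_j)e^{-z_jx_j}$ and a right term $(1-c/z_j)e^{-z_jx_{j+1}}$. Choosing all left terms or all right terms gives (14).

Any other choice contains a right term followed cyclically by a left term. After the excluded double atom is subtracted, this pair has coefficient

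$$(1-c/z_j)(1+c/z_{j+1})-1=\frac{c\,(z_j-z_{j+1}-c)}{z_jz_{j+1}}.$$

By the boundary condition, it cancels against the permutation with these two rapidities exchanged. Such pairs are disjoint, so the subtractions do not interfere. Cyclic invariance handles the pair $(N,1)$.

From now on, wave functions on the ring are divided by the normalized $\Psi_0$. The Hilbert space is $L^2(\Psi_0^2dx)$, and $K$ is the form $\varrho^{-1}\int|\nabla\Phi|^2\Psi_0^2$. Let $Y_0$ be the ground state eigenvalue. For real $z$, the integrand of (13) with $\Psi=\Psi_0$, divided by $Y_0(z)\Psi_0(x)$, is a probability measure in $y$. Denote its expectation by $\mathbb E_{x,z}$. Differentiation in $z$ gives

$$\mathbb E_{x,z}\Lambda/N=b(z):=-\frac{Y_0'(z)}{NY_0(z)}\in[0,a].$$

Let $T_s=e^{isP}$ translate all coordinates by $s$, and define

$$(\mathsf U_z\Phi)(x)=\mathbb E_{x,z}\Phi(y-b(z)).$$

This Markov operator is diagonal in the Bethe basis, with eigenvalues $U(z)=e^{-iPb(z)}Y(z)/Y_0(z)$. It therefore preserves $\Psi_0^2dx$ and is a contraction.

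Given $W$ on the ring, choose a periodic $f$ with $f'=W-\hat W_0$. Put $G=\sum_jf(x_j)$ and $Z_t=e^{itG}$. Direct computation gives

$$Z_t^*T_{-a}Z_t=e^{-itD(W)}T_{-a}. \tag{15}$$

This relation between a twist and a translation is the one used in Lieb-Schultz-Mattis arguments [14].

**Lemma 4.** *Let $\sigma_z(x)^2$ be the variance of $G(y-b(z))$ under $\mathbb E_{x,z}$. Then $\int_{\mathbb R}\sigma_z(x)^2dz\le4\|W\|_*^2$ for almost every $x$.*

*Proof.* The FKG inequality [15] states that increasing functions have nonnegative covariance if their density with respect to a product measure is log-supermodular. This holds for $\mathbb E_{x,z}$ by Lemma 3, since the constraints $y_j<y_{j+1}$ are preserved by componentwise maxima and minima.

The functions $h(s)=\sum_j1_{\{x_j<s<y_j\}}$, $s\in[x_1,x_1+L]$, are increasing in $y$ and take values in $\{0,1\}$. We have $\Lambda=\int h$ and $G(y-b)-G(x-b)=\int f'(s-b)h(s)ds$. Put $W_\sharp=W_*+|\hat W_0|$, so that $|f'(s-b)|\le W_\sharp(s)$. Positivity of the covariances gives

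$$\sigma_z^2\le\int W_\sharp(s)^2\,\mathrm{Cov}(h(s),\Lambda)\,ds=-\partial_z\int W_\sharp(s)^2\,\mathbb E_{x,z}h(s)\,ds.$$

Integrate over $z$ and use $\|W_\sharp\|_2\le2\|W\|_*$. ∎

Let $\Pi_M$ be the spectral projection onto $K\le M$, where $M\ge1$.

**Lemma 5.** *Let $L\ge1$. On the range of $\Pi_M$, the following hold with constants depending only on $M$ and, in (c), on the compact set.*

(a) *With $\mathsf U_\infty=1$, we have $\|\mathsf U_z^{\pm1}-\mathsf U_{z'}^{\pm1}\|\le C_M|1/z-1/z'|$ for $z,z'\in[2,\infty]$.*

(b) $\|\mathsf U_{-z}-T_{-a}\|\le C_M/z^2$ *for $z\ge2$.*

(c) *The eigenvalues $U(z)$ are analytic in the strip $|\mathrm{Im}\,z|<1/2$ and uniformly bounded on its compact subsets.*

*Proof.* Let $\xi=\mathrm{Re}\,z>0$. Let $\zeta$ be the ratio of the second term of (14) to the first, and $\zeta_0$ its ground state value. Then $|\zeta|\le e^{-\xi L}$, and Cauchy's estimate gives $|\zeta_0'|\le2e^{-\xi L/2}/\xi$. With $g(k)=\log(1+c/(z-ik))$,

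$$\log U=\sum_j\big[g(k_j)-g(\lambda_j)-\tfrac PNg'(\lambda_j)\big]+\log\frac{1+\zeta}{1+\zeta_0}+\frac{iP}N\,\frac{\zeta_0'}{1+\zeta_0}.$$

In our units,
$$|g''|\le2\min(\xi^{-2},c\,\xi^{-3})\le2\varrho^{-1}(\xi^{-2}+\xi^{-3}).$$
Lemma 1(b) bounds the sum by $M(\xi^{-2}+\xi^{-3})$ and gives $|P|/N\le\sqrt M$. Thus

$$|\log U|\le C_M\xi^{-2}\quad(\xi\ge1),\qquad\log|U|\le C_M\xi^{-3}\quad(0<\xi\le1). \tag{16}$$

Part (a) follows by Cauchy's estimate. From (14), $U(-z)=e^{-iPa}\tilde U(z)$, where $\tilde U$ belongs to the state with rapidities $-k_j$. This gives (b) and extends the second bound in (16) to negative $\xi$.

A zero of $Y_0$ requires $|\zeta_0|=1$, so it has the form $z=iu$ with $u$ real. It must satisfy

$$Lu+\sum_l\theta(u-\lambda_l)\in2\pi\big(\mathbb Z+(N+1)/2\big).$$

The left side is strictly increasing. In $[\lambda_1,\lambda_N]$ the only solutions are the $\lambda_j$, and these simple zeros of $1+\zeta_0$ cancel the poles of the first product in (14). By Lemma 1(a), $Y_0$ has no zero in the strip.

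Levinson's theorem [16] states that analytic functions on a rectangle, bounded by $B(|\mathrm{Re}\,z|)$ with $B$ decreasing and $\int_0\log\log B<\infty$, are uniformly bounded on compact subsets. Together with (16), this proves (c). ∎

## 6. Proof of the Stability Inequality

We first show that large values of $D(W)$ are unlikely at bounded total excess energy. We then extend the estimate to all energies by cutting the system. The first step is modeled on the Kleinecke-Shirokov theorem [17], by which a commutator of bounded operators is quasinilpotent if it commutes with one of them.

### 6.1 Bounded energy on a ring

**Proposition.** *For every $M\ge1$ there is $R(M)$ such that, for all rings with $L\ge1$ and all $W$,*

$$\big\|1_{\{|D(W)|>R(M)\|W\|_*\}}\,\Pi_M\big\|\le1/4.$$

*Proof.* Otherwise there is a sequence of rings, functions $W$ with $\|W\|_*\to0$, and unit vectors $\Phi=\Pi_M\Phi$ such that $|D(W)|>1$ with probability at least $1/16$. All limits below are along this sequence, and all probabilities refer to $\Phi$. We show that $D(W)\to0$ in probability.

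Fix a real $t$. Lemma 2(b) and (10) give $\varrho^{-1}|\nabla G|^2\le\|W\|_*^2(K+C_0)$. The form $Z_t^*(K+1)Z_t$ therefore lies between $(1\pm o(1))(K+1)$. It follows that $Z_t$ asymptotically commutes in norm with $(K+1)^{-1}$, and by polynomial approximation with every continuous function of it. In particular,

$$\|(1-\Pi_{2M})Z_t\Pi_M\|\to0. \tag{17}$$

By Lemma 4, after passing to a subsequence, $\langle\sigma_z^2\rangle\to0$ for almost every $z\ge2$. Call these points good. For good $z$, the set $B_z=\{\sigma_z^2>\langle\sigma_z^2\rangle^{1/2}\}$ has probability tending to zero. Put $G_z=\mathsf U_zG$, which is a real function of $x$. The Schwarz inequality gives, pointwise and for any $\Phi'$,

$$|\mathsf U_zZ_t\Phi'-e^{itG_z}\mathsf U_z\Phi'|^2\le t^2\sigma_z^2\,\mathsf U_z|\Phi'|^2.$$

Hence

$$\big\|1_{B_z^c}\big(\mathsf U_zZ_t-e^{itG_z}\mathsf U_z\big)\big\|\to0. \tag{18}$$

We also count $z=\infty$ as good, with $G_\infty=G$ and $B_\infty$ empty.

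By Lemma 5(a) and (17), the vectors $\mathsf U_zZ_t\mathsf U_z^{-1}\Phi$ at two good points differ in norm by at most $C_M|1/z-1/z'|+o(1)$. Outside $B_z$, such a vector equals $e^{itG_z}\Phi$ up to $o(1)$ in norm. Therefore

$$\limsup\big\langle|e^{it(G_z-G_{z'})}-1|^2\big\rangle\le C_M^2|1/z-1/z'|^2,$$

with a constant independent of $t$. Averaging over $t\in[0,2/\alpha]$ gives the same bound on the limiting probability of $|G_z-G_{z'}|>\alpha$, for every $\alpha>0$.

Join a good $z$ to $\infty$ through $m$ good points whose reciprocals are spaced by at most $1/m$. A union bound gives

$$\limsup\mathbb P(|G_z-G|>m\alpha)\le C_M^2/m.$$

Since $m$ and $\alpha$ are arbitrary, $G_z-G\to0$ in probability.

Now put $\Phi'=T_a\Phi$ and

$$F(z)=\langle Z_t\Phi,\mathsf U_z\Pi_{2M}Z_t\Phi'\rangle-\langle\Phi,\mathsf U_z\Phi'\rangle.$$

By (17), (18) and the last conclusion, $F(z)\to0$ at every good point. By Lemma 5(c), these functions are analytic and locally uniformly bounded in the strip. Vitali's theorem gives $F(z)\to0$ throughout the strip.

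Taking $z$ large and negative and using Lemma 5(b), we obtain $\langle Z_t\Phi,T_{-a}Z_tT_a\Phi\rangle\to1$. By (15), this says $\langle e^{-itD(W)}\rangle\to1$ for every $t$. Thus $D(W)\to0$ in probability, a contradiction. ∎

### 6.2 Bounded energy on an interval

Call $W$ *admissible* for $I$ if it vanishes outside $I$ and within distance $2$ of its endpoints. We claim that for each $M\ge1$ there are $L_1(M)$ and $R_1(M)\ge1$ with the following property. If $|I|\ge L_1$ and $W$ is admissible with $\|W\|_*=1$, then

$$\langle\mathcal K_I\rangle\ge M\quad\text{for normalized states supported in }\{|D(W)|>R_1\}. \tag{19}$$

It suffices to consider a fixed particle number $N'$. Suppose $\langle\mathcal K_I\rangle\le M$, and view $\tilde\Phi$ as a state on a ring of length $\ell'=|I|+2$. The distribution of $D(W)$ is unchanged. Lemma 2(b) and (11) give

$$\langle H\rangle_{\tilde\Phi}-\mu N'+p\ell'\le CM\varrho.$$

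By (12) and Lemma 1(d), for large $L_1$ the density $\varrho'=N'/\ell'$ satisfies

$$|\varrho'/\varrho-1|\le C\sqrt{M/\ell'}\le1/2.$$

Lemma 2(b), applied to the ground state of this ring, shows that $\tilde\Phi$ has excess energy at most $CM\varrho$. The component of $\tilde\Phi$ with excess energy above a larger multiple of $M\varrho$ thus has norm at most $1/4$.

Let $D'(W)$ be defined with windows of length $a'=1/\varrho'$. The units and the norms $\|\cdot\|_*$ of the two systems differ by bounded factors. The Proposition therefore gives $\mathbb P(|D'(W)|>C_M)\le1/4$. In addition,

$$\langle|D'(W)-D(W)|\rangle\le\|W\|_1\,|a'-a|\max\rho_{\tilde\Phi}\le CM^{3/2}.$$

Markov's inequality gives $\mathbb P(|D(W)|>R_1)\le1/2$ for a suitable $R_1(M)$. This proves (19).

### 6.3 Arbitrary energy

Fix $L_0<\infty$. Let $A$ be the smallest constant such that $\pm D(W)\le A\|W\|_*\mathcal K_I$ for all $|I|\le L_0$ and all admissible $W$. It is finite by Lemma 2(c). We shall bound it independently of $L_0$.

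Let $\|W\|_*=1$. Cut $I$ into $m$ intervals, each carrying $1/m$ of $\int W_*^2$. Restrict $W$ in each interval to the points at distance greater than $2$ from its ends. These restrictions are admissible and have norm at most $m^{-1/2}$. Lemma 2(c) controls the remainder of $W$. For normalized states we obtain

$$|\langle D(W)\rangle|\le\frac A{\sqrt m}\langle\mathcal K_I+C_0m\rangle+C\sqrt{\langle\mathcal K_I\rangle+m}\le\frac{C(A+1)}{\sqrt m}\langle\mathcal K_I+m\rangle. \tag{20}$$

Suppose $|I|\ge L_1(m)$, and put $R_1=R_1(m)$. Choose functions $\eta_1,\eta_2$ of $D=D(W)$ with $\eta_1^2+\eta_2^2=1$ and derivatives bounded by $C$. Let $\eta_1$ be supported in $|D|\le2R_1$ and $\eta_2$ in $|D|>R_1$.

Since $\partial_jD=W(x_j)-W(x_j-a)$, Lemma 2(b) gives $|\nabla D|^2\le4\varrho\mathcal K_I$. The localization formula yields

$$\eta_1\mathcal K_I\eta_1+\eta_2\mathcal K_I\eta_2=\mathcal K_I+\varrho^{-1}\big(|\nabla\eta_1|^2+|\nabla\eta_2|^2\big)\le C\mathcal K_I.$$

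By (19), $m\eta_2^2\le\eta_2\mathcal K_I\eta_2$. Applying (20) on the support of $\eta_2$, we find

$$\pm D\le\Big(2R_1(m)+\frac{C_2(A+1)}{\sqrt m}\Big)\mathcal K_I,$$

where $C_2$ does not depend on $m$. For $|I|<L_1(m)$, Lemma 2(c) gives $\pm D\le C_m\mathcal K_I$. Fixing $m\ge4C_2^2$, we conclude that $A\le C+A/2$. Hence $A\le C$.

The derivation of (20) also applies on a ring with $L\ge1$, with one cut at the origin. Choose $m=\lceil\langle K\rangle+1\rceil$ and use (10). Together with Lemma 2(b), this gives

$$|\langle D(W)\rangle|\le C\|W\|_*\sqrt{\langle K\rangle+1},\qquad\max\rho_\Phi\le C\varrho\langle K+1\rangle. \tag{21}$$

Both bounds also hold for $L<1$. In that case $N\le\varrho$ and $\langle H\rangle\le\varrho\langle K+4\rangle$. Lemma 2(a), applied on pieces of length comparable to $a$, gives $\int\nu^2\le C(K+1)$. Sobolev's inequality gives $\max\rho_\Phi\le\varrho+2\sqrt{N\langle H\rangle}$.

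### 6.4 Small energy

It remains to prove (6) for $\|W\|_*=1$ and $0<s:=\langle K\rangle^{1/2}\le1$. The case $s=0$ is trivial, since $\Psi_0$ has uniform density.

For $|t|\le s$, the density bound in (21) shows that both $\Phi$ and $Z_t\Phi$ have $\langle K\rangle\le Cs^2$. Put $T=T_{-a}$ and $u=e^{-itD}$. By Lemma 1(c) and (15), each of $X=T$ and $X=uT$ satisfies

$$|\langle X-1\rangle|\le Cs^2,\qquad\|(X-1)\Phi\|\le Cs.$$

Hence $\|(u-1)\Phi\|\le Cs$. The identity $uT-1=(u-1)+(T-1)+(u-1)(T-1)$ then gives $|\langle u-1\rangle|\le Cs^2$. Take the imaginary part at $t=s$, and average the real part over $t\in[0,s]$:

$$|\langle\sin sD\rangle|+\langle\min(1,s^2D^2)\rangle\le Cs^2.$$

Let $\eta\in[0,1]$ be a smooth function of $sD$ that vanishes for $|sD|\le1$ and equals one for $|sD|\ge2$. Then

$$|sD(1-\eta^2)-\sin sD|\le C\min(1,s^2D^2).$$

Applying (21) to $\eta\Phi$ gives

$$|\langle\eta^2D\rangle|\le C\langle K+\varrho^{-1}|\nabla\eta|^2+\eta^2\rangle\le Cs^2.$$

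Combining the last three estimates yields $|\langle D\rangle|\le Cs$. This proves (6) and Theorem 1. ∎

## 7. The Compliance Factor at Finite Amplitude

We restore general units and take $V=\epsilon\cos q_nx$ with $n\ge1$. Define the compliance by

$$\chi_n(\epsilon)=-\frac2{\epsilon L}\int\rho_V(x)\cos q_nx\,dx.$$

As $\epsilon\to0$, it tends to $-2L$ times the form factor sum called the compliance factor in [4].

**Theorem 2.** *For all $N\ge2$, $L>0$, $0<c\le\infty$ and $\epsilon\ne0$,*

$$\frac{\varrho}{8(6v^2+q_n^2+|\epsilon|)}\le\chi_n(\epsilon)\le\min\Big(\frac{\varrho}{\kappa_0v^2\,w(n/N)},\ \frac{2\varrho}{|\epsilon|}\Big). \tag{22}$$

*Proof.* The upper bounds follow from (5) and $\int\rho_V=N$.

For the lower bound, let $\phi'(x)=1-t\cos q_nx$ with $|t|\le1/2$. Take the trial state $\prod_j\phi'(x_j)^{1/2}\,\Psi_0(\phi(x_1),\dots,\phi(x_N))$, whose density is $\varrho\phi'$. By translation invariance of $\Psi_0$, its kinetic energy is multiplied by $1+3t^2/2$ and acquires the extra term $\varrho\int\phi''^2/(4\phi')$. Its interaction energy is multiplied by $1+t^2/2$.

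With $B=6v^2+q_n^2+|\epsilon|$, Lemma 1(a) gives $E(V)-E_0\le NBt^2-N\epsilon t/2$. Choose $t=\epsilon/(4B)$ and use $E(V)-E_0\ge-L\epsilon^2\chi_n(\epsilon)/2$. ∎

We draw the following conclusions.

1) If $n/N$ stays in a compact set containing no positive integer, the modulation is $O(\epsilon)$ and the energy shift per particle is $O(\epsilon^2)$. Both estimates are uniform in $N$.

2) For $q_n\le\pi v$, the two sides of (22) have the same order:
$$\chi_n(\epsilon)\asymp\frac{\varrho}{\min(c\varrho,\varrho^2)+|\epsilon|},$$
with absolute constants. When $c\ge\varrho$, this covers every $n\le N/2$. At small amplitude the compliance has order $1/c$ for weak coupling and saturates at order $1/\varrho$. This establishes, up to constants, the suppression and saturation observed in [4], for every particle number.

3) The suppression does not hold at all wave numbers. For $c=\infty$ and $n=N$, the mapping to free fermions gives
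$$\chi_N(0)=\frac2L\sum_j\frac1{q_N^2+2q_N\lambda_j}=\frac{2\varrho}{q_N^2}\sum_{j=1}^N\frac1{2j-1}.$$
This exceeds the ideal Bose gas value $2\varrho/q_N^2$ by a factor growing like $\frac12\log N$. It is the familiar Peierls divergence [8]. Consequently, the zero of $w$ at $t=1$ cannot be removed from a bound that is uniform in $c$.

## 8. Experimental Realization

One-dimensional Bose gases with adjustable repulsion have been placed in shallow optical lattices, and pinning has been observed at commensurate filling and strong coupling [18]. Theorem 2 concerns the same system with a detuned lattice. At fixed detuning, the density modulation is bounded by a constant times the lattice depth, however many atoms the ring contains. For long lattice periods, conclusion 2) predicts how the modulation scales with coupling and depth.

## 9. Summary and Future Work

We have proved a positive density Lieb-Thirring type inequality for the LL model, uniformly in the particle number, the length and the repulsion. It controls the energy and density under a potential of any strength away from multiples of $2k_F$. It also fixes the order of the compliance at long wavelengths.

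Several questions remain open here.

- The constant $\kappa_0$ comes from a compactness argument, and we have no numerical value for it.
- We have not proved strict monotonicity of the compliance in $c$, or that $\chi_n(\epsilon)\to\chi_n(0)$ uniformly in $N$.
- For weak coupling and $v\ll q_n\le k_F$, the bounds (22) can differ by a factor of order $q_n^2/v^2$.
- At $c=\infty$, the logarithmic weight of [8] is sharper than ours near $2k_F$. For finite $c$, Luttinger liquid theory [19] suggests that the zero of the weight can be removed with a $c$-dependent constant. Proving this would extend the inequality to the commensurate case.
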